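\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\NMD}{\operatorname{NMD}}

\begin{document}
\title{Global handle decompositions, Brasselet numbers at infinity and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\C^N$ be a Whitney stratified algebraic set and let $f$ be a polynomial, with no restriction on its singularities in $X$ or at infinity. We show that $X$ is obtained, up to homotopy, from any fibre of $f$ by attaching stratified handles, and we count these handles on generic polar curves. Taking Euler characteristics extends a formula of Dutertre and Grulha to non-isolated singularities. We also give the optimal bound for the number of handles in terms of the degree of $f$.
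\end{abstract}

\maketitle

\section{Introduction}

The topology of the fibres of a complex polynomial $f$ changes at its critical points, and it may also change at infinity. For two variables, Suzuki \cite{Su} and H\`a and L\^e \cite{HL} showed that the Euler characteristic measures the change at infinity. If $f:\C^N\to\C$ has isolated singularities, including at infinity, then $\C^N$ is obtained from a generic fibre by attaching $N$-cells; see Broughton \cite{Br}, Siersma and Tib\u{a}r \cite{ST95} and Parusi\'nski \cite{Pa}. Cell structures on the fibres themselves were built from generic pencils in \cite{Ti98,CD}. For germs with non-isolated singularities, L\^e's attaching theorem \cite{Le73} led to Massey's handle decomposition by L\^e numbers \cite{Ma}.

In \cite{DG}, Dutertre and Grulha consider a singular algebraic set $X$, with Whitney strata $V_i$ of dimensions $d_i$ and complex links $\mathcal L_i$. Assuming that $f$ has finitely many stratified critical points, their main result (Theorem 5.2) states that for generic $c$,
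\begin{equation}\label{eq:DG}
\chi(X)-\chi(X\cap f^{-1}(c))=\sum_i(-1)^{d_i}n_i\,\big(1-\chi(\mathcal L_i)\big)-\lambda_f^{X,\infty}.
\end{equation}
Here $n_i$ counts the critical points on $V_i$ of a Morsefication which stay bounded, and $\lambda_f^{X,\infty}$ is a sum of Euler characteristics at infinity. They also treat special fibres, and express the terms at infinity by polar multiplicities.

Later work removed the finiteness assumption from the count of Morse points. Maxim, Rodriguez and Wang \cite{MRW} computed the number of those which stay bounded, and Maxim and Tib\u{a}r \cite{MT} the number of those which escape. For $X=\C^N$ and arbitrary singularities, Maxim and Messina \cite{MM} recently studied the vanishing range of the cohomology of generic and atypical fibres, and bounded its first possibly non-zero Betti number.

In this work we lift \eqref{eq:DG} from Euler characteristics to homotopy types, for every $X$, every $f$ and every fibre. To a stratum $V_i$, a value $a$ and a codimension $k$ we attach non-negative integers $n^k_{i,a}$, $p^k_{i,a}$ and $r^k_{i,a}$, read on the polar curve of a generic linear section of $V_i$. The first counts bounded Morse points, and the other two come from the branches at infinity along which $f\to a$. Our main result, Theorem \ref{main}, says that $X$ is obtained from $X\cap f^{-1}(b)$ by attaching handles $(D^j,\partial D^j)\times\NMD(V_i)$, whose number is the coefficient of $t^j$ in
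\begin{equation}\label{eq:M}
M_{i,b}(t)=\sum_{k=0}^{d_i}t^{d_i-k}\Big(\sum_{a\neq b}\big(n^k_{i,a}+p^k_{i,a}\big)+(1+t^{-1})\,r^k_{i,b}\Big).
\end{equation}
Formula \eqref{eq:DG} is the value at $t=-1$ in the case of isolated critical points. The last term of \eqref{eq:M} is invisible to the Euler characteristic. It measures the failure of an atypical fibre to be a retract of its tube.

Section 2 collects what we need from stratified Morse theory. In Section 3 we define the numbers above and prove an inequality between them. Section 4 contains the two attaching lemmas. The first perturbs $f$ by a logarithm, an idea familiar from Ginsburg's work on characteristic cycles \cite{Gi}. The second sorts the polar branches by their Puiseux exponents, as in L\^e's carrousel \cite{Le75}. In Section 5 we prove the main theorem, and deduce Morse inequalities and the formulas for the Brasselet numbers at infinity.

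In Section 6 we bound the number of handles in terms of $\deg f$, and show that a generic polynomial attains the bound. For instance, $\C^N$ is obtained from any hypersurface of degree $e\ge2$ by attaching at most $(e-1)^N$ cells. This number was known to bound the top Betti number of a generic fibre \cite{ST11,MM}. For the total compactly supported Betti number of a hypersurface, Wan and Zhang \cite{WZ} have the bound $(e+1)^N$.

\section{Prerequisites on stratified Morse theory}

Throughout, $X\subset\C^N$ is an algebraic set with a finite algebraic Whitney stratification $\mathcal V=\{V_i\}$ with connected strata, and $d_i=\dim V_i$. We fix a polynomial $f$ on $\C^N$ of degree at most $e$, where $e\ge 2$, and write $X_a=X\cap f^{-1}(a)$. An \emph{equivalence} is a weak homotopy equivalence. Our spaces are triangulable, so we freely use the gluing lemma for equivalences.

\subsection{Handles}
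The normal Morse datum $\NMD(V_i)$ is homotopy equivalent to the pair formed by the cone over the complex link $\mathcal L_i$ and its base \cite{GM}. It does not change when $X$ is cut by a transverse hyperplane.

\begin{definition}
A \emph{handle of type $(V_i,j)$} is the pair $(D^j,\partial D^j)\times\NMD(V_i)$. Let $M=(M_i(t))_i$ be a family of polynomials with non-negative integer coefficients. An inclusion $Y'\subset Y$ \emph{admits $M$} if $Y$ is equivalent, relative to $Y'$, to a space obtained from $Y'$ by attaching handles one after another, the number of handles of type $(V_i,j)$ being the coefficient of $t^j$ in $M_i$.
\end{definition}

This notion is invariant under equivalences of pairs, and the families add up under composition of inclusions. We shall use two more rules.
\begin{enumerate}
\item[(H1)] If $Y'\subset Y$ admits $M$ and $Y''\cap Y=Y'$, all sets being closed, then $Y''\subset Y''\cup Y$ admits $M$.
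\item[(H2)] If $(E,E')$ is a locally trivial bundle of pairs over a circle whose fibre $Y'\subset Y$ admits $M$, then $E'\subset E$ admits $(1+t)M$.
\end{enumerate}
Rule (H1) is clear. For (H2), attach to $E'$ first one fibre and then the pair $(Y,Y')\times(D^1,\partial D^1)$, which admits $tM$.

\subsection{Morse data}
Let $\widetilde Y$ be Whitney stratified and let $Y$ be an open union of strata. Suppose that a smooth function is proper on $\widetilde Y$, and that its critical points are stratified Morse points lying in $Y$. Then its sublevel sets in $Y$ change by attaching, at each critical point, the product of the tangential and the normal Morse data \cite[Part I, Chapters 3 and 10]{GM}. For the real part of a holomorphic function on $X$, a Morse point on $V_i$ gives a handle of type $(V_i,d_i)$ \cite[Part II]{GM}. Likewise, the trivializations given by Thom's first isotopy lemma on $\widetilde Y$ preserve $Y$. We need the following variant with boundary.

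\begin{lemma}\label{walls}
Let $\widetilde Y$ be a complex algebraic variety with an algebraic Whitney stratification, and let $\theta,g$ be smooth real functions. Put
$$K=\{g_-\le g\le g_+,\ \tau_0\le\theta\le\tau_1\},\qquad K^-=K\cap(\{g=g_-\}\cup\{\theta=\tau_0\}).$$
Assume that:
\begin{enumerate}
\item $K$ is compact;
\item at the points of $K$ on the walls $g=g_\pm$, no convex combination of $dg$ and $d\theta$ vanishes on the tangent space to the stratum;
\item the critical points of $\theta$ in $K$ are stratified Morse points in $Y$, with $\tau_0<\theta<\tau_1$.
\end{enumerate}
Then, up to equivalence, $K\cap Y$ is obtained from $K^-\cap Y$ by attaching the Morse data of these points.
\end{lemma}

\begin{proof}
Suppose first that there is no critical point. At each point of $K$ there is a vector tangent to the stratum on which $d\theta<0$. On the walls, (2) allows us to require $dg<0$ as well. The stratification satisfies condition $(w)$ \cite{Te}, so these vectors extend locally to rugose vector fields \cite[\S4]{Ve}. A partition of unity gives a rugose field satisfying the same inequalities. Its flow preserves the strata and leaves $K$ in finite time, transversally through $K^-$. This retracts $K\cap Y$ onto $K^-\cap Y$.

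In general, add to $\theta$ a small function which is locally constant near the Morse points. We may then assume that their values are distinct and are regular values of $\theta$ on the walls. On a short interval around each of these values the walls are products, and we apply \cite{GM} with the walls as additional strata. On the remaining intervals we apply the first case.
\end{proof}

\subsection{Constructible functions}
For a function $\alpha:X\to\mathbb Z$ which is constant on the strata, $\chi(\cdot,\alpha)$ is the Euler characteristic weighted by $\alpha$, and $\eta(V_i,\alpha)=\chi(\NMD(V_i),\alpha)$. Thus $\eta(V_i,{\bf 1}_X)=1-\chi(\mathcal L_i)$. The local Euler obstructions $\Eu_{\overline{V_j}}$ form a basis of these functions, and $\eta(V_i,\Eu_{\overline{V_j}})=\delta_{ij}$; see \cite[\S2]{DG}.

Let $L^k$ be a generic affine subspace of codimension $k$. For a smooth locally closed algebraic set $S\subset\C^N$ of pure dimension $d$, let $\beta^k(S)$ be the number of critical points of a generic linear form on $S\cap L^k$, and put
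$$G_S(y)=\sum_{k=0}^d\beta^k(S)\,y^k .$$
By Seade, Tib\u{a}r and Verjovsky \cite{STV}, a generic flag satisfies
\begin{equation}\label{eq:STV}
\chi(L^k\setminus L^{k+1},\Eu_{\overline S})=(-1)^{d-k}\beta^k(S).
\end{equation}

\section{Polar curves and global Morse numbers}

Let $S$ be as above and irreducible. From now on, generic choices are made after fixing the finitely many values of $f$ under consideration. We set
$$Z=\{(x,\xi,\kappa)\in S\times(\C^N)^*\times\C \mid \xi-\kappa\,d_xf \hbox{ vanishes on } T_xS\}.$$
This variety is isomorphic to $T^*_S\C^N\times\C$, so it is smooth and irreducible of dimension $N+1$. Let $l$ be a generic linear form. The scheme-theoretic fibre $\Gamma$ of $Z$ over $\xi=l$ is a smooth curve, possibly empty or disconnected, which meets any given proper closed subset of $Z$ in finitely many points. It is the polar curve, together with its Lagrange multiplier, and on it
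$$dl=\kappa\,df .$$
Let $\overline\Gamma$ be its smooth completion. A point of $\overline\Gamma$ is \emph{finite} if no coordinate $x_j$ has a pole there, and \emph{at infinity} otherwise. If $f$ is constant on $S$, then $\Gamma$ consists of $\beta^0(S)$ lines $\{x\}\times\C$ and all points are finite.

\begin{lemma}\label{poles}
Let $a\in\C$, let $P\in\overline\Gamma$ be at infinity, and put $m=-\min_j\ord_Px_j$.
\begin{enumerate}
\item If $f(P)=a$, then $l$ has a pole of order $m$ at $P$.
\item If $\kappa(P)=0$, then $l$ has a pole of order $m$ at $P$, $f$ has a pole at $P$, and $\ord_P\kappa\le(e-1)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(h,\tau)=(\xi(x),f-a)$ in the first case and $(h,\tau)=(\xi(x)-\kappa f,\kappa)$ in the second. On $Z$ we have $\sum\xi_jdx_j=\kappa\,df$. Hence, in both cases, $dh-\sum x_jd\xi_j$ is a multiple of $d\tau$.

Embed $Z$ in a smooth variety which is projective over $(\C^N)^*$. Since $l$ is generic, $P$ is a general point of a component $E$ of the zero divisor of $\tau$. Thus $E$ is \'etale over $(\C^N)^*$ at $P$, and the orders of $h$ and $x_j$ at $P$ are their orders along $E$. We can take local coordinates $(\xi_1,\dots,\xi_N,z)$ in which $\tau$ is a power of $z$. Then $x_j=\partial h/\partial\xi_j$. Differentiation in $\xi_j$ does not lower the order in $z$, so $\ord_Ph\le-m$. As $\ord_Pl\ge-m$, this proves (1).

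In case (2) we have $dh=-f\,d\kappa$ and $dl=\kappa\,df$ on $\Gamma$. The first equality gives $\ord_Ph=\ord_Pf+\ord_P\kappa$, so $f$ has a pole. The second then gives $\ord_Pl=\ord_Ph$, and both orders must equal $-m$. Finally $\ord_P\kappa=-m-\ord_Pf\le(e-1)m$.
\end{proof}

We call \emph{end over $a$} a point at infinity $P$ with $f(P)=a$. For such a point, the integers $p_P=\ord_P(f-a)$ and $q_P=-\ord_Pl$ are positive, and $\kappa=dl/df$ has a pole of order $p_P+q_P$.

\begin{definition}
Let $n_a(S)$ be the sum of the orders of the poles of $\kappa$ at the finite points where $f=a$. Summing over the ends over $a$, let
$$p_a(S)=\sum_Pp_P,\qquad q_a(S)=\sum_Pq_P,\qquad r_a(S)=\sum_P\gcd(p_P,q_P).$$
For reducible $S$ we add up over the components. We put $n^k_a(S)=n_a(S\cap L^k)$ and $n^k_{i,a}=n^k_a(V_i)$, and similarly for $p$, $q$ and $r$.
\end{definition}

These numbers depend constructibly on $l$ and $L^k$, so they do not depend on the generic choices. The points of $\Gamma$ with $\kappa=1/\tau$ are the critical points of $f-\tau l$ on $S$. As $\tau\to0$, exactly $n_a$ of them converge to points of $f^{-1}(a)$, and $p_a+q_a$ of them escape with $f\to a$; these are the counts studied in \cite{MRW,MT}. Also, $p_a$ critical points of $l$ on $S\cap f^{-1}(c)$ escape as $c\to a$.

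\begin{proposition}\label{polarineq}
We have
$$\sum_{a\in\C}\ \sum_{k=0}^d(e-1)^k\big(n^k_a(S)+p^k_a(S)+e\,q^k_a(S)\big)\le G_S(e-1).$$
In particular, all these numbers vanish for $a$ outside a finite set.
\end{proposition}

\begin{proof}
For a finite set $\Sigma\subset\C$, let $\Theta_\Sigma(S)$ be the left-hand side with $a$ restricted to $\Sigma$. We bound it by induction on $d$. If $f$ is constant on $S$, in particular if $d=0$, then $n^k_{f(S)}=\beta^k$ and all the other numbers vanish. So let $f$ be non-constant.

Let $\nu$ be the number of poles of $l$ on $\overline\Gamma$, counted with multiplicity, and let $w$ be the number of those at which $f=\infty$. Then $w+\sum_{a\in\Sigma}q_a\le\nu$. The function $\kappa$ vanishes identically on no component of $\overline\Gamma$, and we compare its zeros and poles.

At a finite zero $P$, the covector $(x(P),l)$ lies in the closure of $T^*_S\C^N$. As $l$ is generic, $x(P)$ is a non-degenerate critical point of $l$ on $S$, and the zero is simple. By Lemma \ref{poles}, $\kappa$ therefore has at most $\beta^0+(e-1)w$ zeros. It has at least $\sum_{a\in\Sigma}(n_a+p_a+q_a)$ poles. Hence
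\begin{equation}\label{eq:step}
\sum_{a\in\Sigma}(n_a+p_a+e\,q_a)\le\beta^0+(e-1)\nu .
\end{equation}

Let $S'=S\cap\{l=s\}$ with $s$ generic. The scheme $\Gamma\cap\{l=s\}$ consists of $\nu$ reduced points, at which $\kappa\neq0$ and $f\notin\Sigma$. They give $\nu$ distinct non-degenerate critical points of $f$ on $S'$. Add their values to $\Sigma$ to form a set $\Sigma'$. Each of these points contributes $1$ to some $n_a(S')$ with $a\in\Sigma'\setminus\Sigma$. By induction,
$$\nu+\Theta_\Sigma(S')\le\Theta_{\Sigma'}(S')\le G_{S'}(e-1).$$
Together with \eqref{eq:step}, this gives
$$\Theta_\Sigma(S)\le\beta^0+(e-1)\big(\nu+\Theta_\Sigma(S')\big)\le\beta^0+(e-1)G_{S'}(e-1)=G_S(e-1).\qedhere$$
\end{proof}

The next fact is the regularity at infinity of generic linear forms \cite[Corollary 3.13]{DG}. We include a short proof.

\begin{lemma}\label{spheres}
Let $l$ be generic and $R>0$. The map $(l,\|x\|^2):S\to\C\times\mathbb R$ is a submersion at all points of $S\cap\{|l|\le R\}$ outside a bounded set.
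\end{lemma}

\begin{proof}
The projection of the closure of $T^*_S\C^N$ to $(\C^N)^*$ is proper over a neighbourhood of $l$. So there is $c_0>0$ with $\|l_{|T_xS}\|\ge c_0$ for large $x$. At a large point where the map is not a submersion, $d\|x\|={\rm Re}(\lambda\,dl)$ on $T_xS$, with $|\lambda|\le1/c_0$. Along a semi-algebraic arc of such points, the variation of $\|x\|$ is at most $1/c_0$ times the length of the image of the arc under $l$. This length is finite when $l$ is bounded, so no such arc goes to infinity.
\end{proof}

\section{The topology near a fibre}

We fix a value $a$. Let $\mathbb X\subset\PP^N\times\C$ be the closure of the graph of $f_{|X}$, and let $u$ be the last coordinate. Extend $\mathcal V$ to a Whitney stratification $\mathcal W$ of $\mathbb X$. Let $\mathcal W'$ be a Whitney refinement which agrees with $\mathcal W$ outside $u^{-1}(a)$, and for which $u^{-1}(a)$ is a union of strata. It satisfies Thom's $(a_f)$ condition along $X_a$ \cite{BMM}.

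Take a generic linear form, with polar curves $\Gamma_i$ on the strata $V_i$, and add a generic constant to it. We call the result $l$, and put $H=\{l=0\}$. Then $H$ is transverse to the strata, and contains no finite point of $\overline{\Gamma_i}$ with $f=a$ and no component of $\Gamma_i$.

Let $\Lambda$ be the intersection of $\overline H$ with the hyperplane at infinity $H^\infty=\{x_0=0\}$. By Bertini's theorem, $\Lambda\times\C$ is transverse in $H^\infty\times\C$ to the strata at infinity. Homogenizing $l$, we put
$$\widetilde X=\{(x,u,s)\in\mathbb X\times\C\mid l(x)=s\,x_0\}.$$
This is a transverse intersection, so $\mathcal W$ and $\mathcal W'$ induce Whitney stratifications on it. We use the first one unless stated otherwise. The set $X$ is an open union of strata, and the other strata are products $(W\cap(\Lambda\times\C))\times\C_s$. The map $(s,u):\widetilde X\to\C^2$ is proper and extends $(l,f)$.

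The degenerate covectors form a proper closed subset of $T^*_{V_i}\C^N$, so $dl-\kappa\,df$ is degenerate at only finitely many points of $\Gamma_i$. Discarding finitely many values of $u$, we find $\delta_0>0$ such that the following holds over $0<|u-a|\le\delta_0$.
\begin{enumerate}
\item[(P1)] $u$ is a submersion on the strata of $\mathbb X$, of $\widetilde X$ and of $\widetilde X\cap\{s=0\}$.
\item[(P2)] $(s,u)$ is a submersion on the strata of $\widetilde X$, except at the points of the curves $\Gamma_i$.
\item[(P3)] Every point of $\overline{\Gamma_i}$ lies in $\Gamma_i$. At such a point $l\neq0$, the covector $dl-\kappa\,df$ is non-degenerate, and $f_{|\Gamma_i}$ is unramified.
\end{enumerate}
The last condition means that $l$ has a non-degenerate critical point on the fibre of $f_{|V_i}$.

\subsection{From a nearby fibre to the tube}

\begin{lemma}\label{near}
Let $0<\varrho=|c-a|\le\delta_0/3$, and put
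$$T=X\cap\{|f-c|\le2\varrho\},\qquad F=X\cap\{|f-c|\le\varrho/2\}.$$
Then $F\cup(T\cap H)\subset T$ admits $\big((n^0_{i,a}+p^0_{i,a})\,t^{d_i}\big)_i$.
\end{lemma}

\begin{proof}
For a small rational $\varepsilon>0$, we apply Lemma \ref{walls} on $\widetilde X$ to
$$g=\log|u-c|,\qquad\theta=g+\varepsilon\log|s|,$$
with walls $|u-c|=\varrho/2$ and $|u-c|=2\varrho$. The sets $K$ are compact. The function $\theta$ has no critical point on the strata at infinity, because these are products with $\C_s$.

The critical points of $\theta$ on $V_i$ are the zeros of $d\log(f-c)+\varepsilon\,d\log l$. As a scheme, they are the solutions on $\Gamma_i$ of
$$\varphi=\varepsilon,\qquad\hbox{where}\quad\varphi=-\frac{l}{\kappa\,(f-c)} .$$
By (P3), the zeros of $\varphi$ on the compact set $\overline{\Gamma_i}\cap\{\varrho/2\le|f-c|\le2\varrho\}$ all satisfy $f=a$. At a finite point $l\neq0$, so they are the poles of $\kappa$, with the same orders. At an end $P$, the order of $\varphi$ is $(p_P+q_P)-q_P=p_P$.

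For small $\varepsilon$ the equation thus has exactly $n^0_{i,a}+p^0_{i,a}$ solutions between the walls. They are simple, and they avoid the finitely many points with a degenerate covector. So they are stratified Morse points of $\theta$. Since $\theta$ is locally the real part of a holomorphic function, each gives a handle of type $(V_i,d_i)$.

A convex combination of $dg$ and $d\theta$ has the form $dg+\varepsilon'd\log|s|$ with $0\le\varepsilon'\le\varepsilon$. On the walls it does not vanish on any stratum. This follows from (P1) if $\varepsilon'=0$, and otherwise from (P2) and the fact that $|\varphi|$ is bounded below on the walls.

Put $Y_\tau=F\cup(T\cap\{\theta\le\tau\})$, with $\theta=-\infty$ on $H$. By Lemma \ref{walls} and (H1), $Y_{\tau_0}\subset Y_{\tau_1}$ admits the required family for $\tau_0\ll0\ll\tau_1$, and the inclusions $Y_\tau\subset Y_{\tau'}$ are equivalences for $\tau<\tau'\le\tau_0$ and for $\tau_1\le\tau<\tau'$. Every compact subset of $T$ lies in some $Y_\tau$, so $Y_{\tau_1}\subset T$ is an equivalence.

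It remains to identify $Y_{\tau_0}$. By (P1) and Thom's isotopy lemma, $l$ trivializes the pair $(T,F)$ over a small disc around $0$. Hence $Y'_\rho=F\cup(T\cap\{|l|\le\rho\})$ retracts by deformation onto $F\cup(T\cap H)$ for all small $\rho$. Since $g$ is bounded on $T\setminus F$, there is a chain
$$Y'_{\rho'}\subset Y_{\tau}\subset Y'_\rho\subset Y_{\tau_0}$$
with $\rho$ small. The composite of any two consecutive inclusions is an equivalence, and therefore so is each inclusion.
\end{proof}

\subsection{From the special fibre to the tube}

\begin{lemma}\label{special}
Let $T=X\cap\{|f-a|\le\delta\}$ with $\delta$ small. Then $X_a\cup(T\cap H)\subset T$ admits $\big(r^0_{i,a}\,(t^{d_i-1}+t^{d_i})\big)_i$.
\end{lemma}

\begin{proof}
We may assume that $a=0$. Choose $R$ larger than the moduli of the critical values of $l$ on the affine strata of $\mathcal W$ and $\mathcal W'$, and of the values of $l$ at the finite points of $\overline{\Gamma_i}$ with $f=0$. Put $C=\{|l|\le R\}$. Let $B$ be a closed ball around the origin whose interior contains these finite points, as well as the bounded sets given by Lemma \ref{spheres} for the strata of $X_0$.

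If $\delta$ is small, a point of $\Gamma_i$ with $0<|f|\le\delta$ is of one of two kinds. Either it lies in the interior of $B\cap C$, or it is close to an end $P$ over $0$. In the second case it lies outside $C$, by Lemma \ref{poles}, and on the tangent space of $V_i$ we have
\begin{equation}\label{eq:sigma}
d\log l=\sigma\,d\log f,\qquad\hbox{with $\sigma$ as close as we wish to } -q_P/p_P .
\end{equation}

\smallskip
\emph{Step 1: the part where $|l|\le R$.} Let $Y=(X_0\cap C)\cup(T\cap H)$. Thom's isotopy lemma over $|s|\ge R$ shows that $X_0\cap C\subset X_0$ is an equivalence. Hence so is $Y\subset X_0\cup(T\cap H)$. We claim that $Y\subset T\cap C$ is also an equivalence. Split $T\cap C$ into
$$I=T\cap C\cap B,\qquad O=(T\cap C)\setminus\mathring B .$$

On the strata of $X_0$, the map $l$ is a submersion at the points of $O$, and so is its restriction to $\partial B$. By the $(a_f)$ condition, $(l,f)$ is a submersion on $V_i\cap\partial B$ at the points of $O\setminus X_0$, when $\delta$ is small. By (P2), $(s,u)$ is a submersion on all strata at the points of the closure of $O$ in $\widetilde X$ where $u\ne0$. Finally $s$ is a submersion on all strata at infinity. Thom's isotopy lemma, applied to $\mathcal W'$ cut by $\partial B$ and $\{|u|=\delta\}$, therefore trivializes $O$ over the disc $|s|\le R$, compatibly with $X_0$ and $\partial B$. It follows that $Y\cap O\subset O$ and $Y\cap I\cap O\subset I\cap O$ are equivalences.

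The set $X\cap C\cap B$ is compact and semi-algebraic. So for small $\delta$ the inclusions $X_0\cap I\subset I$ and $X_0\cap I\cap H\subset I\cap H$ are equivalences \cite{Du}. Hence $Y\cap I\subset I$ is an equivalence, and the claim follows by gluing. It is now enough to decompose the inclusion $T\cap C\subset T$.

\smallskip
\emph{Step 2: reduction to the boundary of the tube.} Put $\partial T=X\cap\{|f|=\delta\}$. We apply Lemma \ref{walls} to $\theta=\log|s|$ and $g=-|u|^2$ on $\{|u|\le\delta,\ R\le|s|\le R'\}$. The only wall is the lower one, $|u|=\delta$. There is no critical point, and the wall condition holds by (P1), (P2) and \eqref{eq:sigma}, because ${\rm Re}\,\sigma<0$. Letting $R'\to\infty$, we see that
$$(T\cap C)\cup(\partial T\cap\{|l|\ge R\})\subset T$$
is an equivalence. By (H1), it is enough to decompose
$$\partial T\cap\{|l|=R\}\ \subset\ \partial T\cap\{|l|\ge R\}.$$

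\smallskip
\emph{Step 3: the shells.} Each end $P$ over $0$ gives a circle in $\partial T$, on which
$$\log|l|=(q_P/p_P)\log(1/\delta)+O(1).$$
So for small $\delta$ there are radii $R=R_0<R_1<\dots<R_m$ such that each open shell $R_{j-1}<|l|<R_j$ contains exactly the circles with one given ratio $q_P/p_P$, and every circle lies in such a shell. Beyond $R_m$ the set $\partial T$ is a product, by (P2).

Fix a shell, and write its ratio in lowest terms as $q/p$. Choose integers $y,z$ with $yp-zq=1$, and put
$$\omega=\arg(u^ys^z).$$
Where $(s,u)$ is a submersion, the forms $d\log|u|$, $d\omega$ and $d\log|s|$ are independent on the stratum. At a point of one of the circles we have $d\omega={\rm Im}\big((y+z\sigma)\,d\log f\big)$, and $y+z\sigma$ is close to $1/p$. So $d\log|u|$ and $d\omega$ are still independent there. By Thom's isotopy lemma, $\omega$ makes the closed shell in $\partial T$, together with its inner boundary, a bundle of pairs over the circle. Moreover $\omega$ restricts on the circle of $P$ to a covering of degree
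$$yp_P-zq_P=\gcd(p_P,q_P).$$

Consider the function $\log|s|$ on the fibre of this bundle, which is cut out by the real submanifold $\Omega=\{|u|=\delta,\ \omega=0\}$. Its critical points are exactly the points of the circles lying in $\Omega$. Let $x\in V_i$ be one of them. There are real Lagrange multipliers $\mu,\mu'$ such that $\log|l|+\mu\log|f|+\mu'\omega$ is critical on $V_i$ at $x$. This function is the real part of
$$h=(1-\sqrt{-1}\,\mu'z)\log l+(\mu-\sqrt{-1}\,\mu'y)\log f,$$
and it differs from $\log|l|$ by a constant on $\Omega$.

The covector $d_xh$ is a non-zero multiple of $dl-\kappa\,df$, so it is non-degenerate by (P3). As $\Omega$ is transverse to $V_i$, it remains non-degenerate for $X\cap\Omega$, and a normal slice to $V_i\cap\Omega$ in $\Omega$ is a normal slice to $V_i$. The normal Morse datum at $x$ is therefore $\NMD(V_i)$.

The tangent space of $V_i\cap\Omega$ at $x$ is the complex space $T_xV_i\cap\ker d_xf$. On it, the Hessian of $h$ is a non-zero multiple of the Hessian of $l$ on the fibre of $f_{|V_i}$, which is non-degenerate by (P3). So the tangential index is $d_i-1$.

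Thus an end $P$ of $\overline{\Gamma_i}$ contributes $\gcd(p_P,q_P)$ handles of type $(V_i,d_i-1)$ to the fibre of the bundle. We conclude by applying (H2) to each shell and adding up.
\end{proof}

\section{Global handle decompositions and critical points}

The polynomials $M_{i,b}$ of \eqref{eq:M} are well defined by Proposition \ref{polarineq}. They contain no negative power of $t$, because $r^{d_i}_{i,b}=0$.

\begin{theorem}\label{main}
Let $X\subset\C^N$ be any Whitney stratified algebraic set and let $f$ be any polynomial. For $a\in\C$, let $T_a=X\cap f^{-1}(D_a)$, where $D_a$ is a small closed disc centred at $a$.
\begin{enumerate}
\item For $c\in D_a\setminus\{a\}$, the inclusion $X_c\subset T_a$ admits $\big(\sum_k(n^k_{i,a}+p^k_{i,a})\,t^{d_i-k}\big)_i$.
\item The inclusion $X_a\subset T_a$ admits $\big((1+t^{-1})\sum_kr^k_{i,a}\,t^{d_i-k}\big)_i$.
\item For every $b\in\C$, the inclusion $X_b\subset X$ admits $\big(M_{i,b}(t)\big)_i$.
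\end{enumerate}
\end{theorem}

\begin{proof}
By Thom's isotopy lemma on $\mathbb X$, the map $f_{|X}$ is a locally trivial fibration outside a finite set. So the pairs in (1) and (2) do not depend, up to equivalence, on the small disc or on $c$. We prove (1) and (2) by induction on $\dim X$, the empty set being trivial.

Let $H$ be as in Section 4. The strata of $X\cap H$ are the components of the sets $V_i\cap H$. They have dimension $d_i-1$ and normal Morse datum $\NMD(V_i)$, and the numbers of $V_i\cap H$ in codimension $k$ are those of $V_i$ in codimension $k+1$. With the notation of Lemma \ref{near}, the pair $(T,F)$ is equivalent to $(T_a,X_c)$, and similarly on $H$. Consider the inclusions
$$F\subset F\cup(T\cap H)\subset T,\qquad X_a\subset X_a\cup(T_a\cap H)\subset T_a .$$
In each chain, the first inclusion provides the terms with $k\ge1$, by induction and (H1). The second provides the term with $k=0$, by Lemma \ref{near} and Lemma \ref{special} respectively.

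For (3), take a finite set $\Sigma\ni b$ outside which $f_{|X}$ is a fibration and all the numbers vanish. Join $\partial D_b$ to the circles $\partial D_a$, $a\in\Sigma\setminus\{b\}$, by disjoint simple arcs which avoid the interiors of the discs. Then $X$ retracts by deformation onto the preimage of the union of the discs and the arcs, and the preimage of the union of $D_b$ and the arcs retracts onto $T_b$. So $X$ is obtained from $T_b$ by gluing each $T_a$, $a\ne b$, along a nearby fibre. Now apply (2) to $b$, and (1) and (H1) to the other values.
\end{proof}

Since $X$ is arbitrary, the theorem can also be applied successively to the components of a polynomial map. Our first consequence follows from the long exact sequences of the successive attachments.

\begin{corollary}
Let $P_t$ be the Poincar\'e polynomial with coefficients in any field. For every $b$,
$$\sum_iM_{i,b}(t)\,P_t(\NMD(V_i))-P_t(X,X_b)=(1+t)\,Q(t),$$
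where $Q$ has non-negative coefficients.
\end{corollary}

\begin{corollary}\label{euler}
For every $b$ and every function $\alpha$ constructible with respect to $\mathcal V$,
$$\chi(X,\alpha)-\chi(X_b,\alpha)=\sum_i\eta(V_i,\alpha)\sum_{a\neq b}\sum_k(-1)^{d_i-k}\big(n^k_{i,a}+p^k_{i,a}\big).$$
\end{corollary}

\begin{proof}
For $\alpha={\bf 1}_{\overline{V_j}}$, apply Theorem \ref{main} to $\overline{V_j}$ and put $t=-1$. These functions form a basis.
\end{proof}

As in \cite{DG}, but for arbitrary $f$, define the Brasselet number at infinity by
$${\rm B}^{X,\infty}_{f,a}(\alpha)=\lim_{c\to a}\chi\big(X_c\cap\{\|x\|\ge R\},\alpha\big),\qquad R\gg0 .$$
The term $\lambda_f^{X,\infty}$ of \eqref{eq:DG} is $\sum_a{\rm B}^{X,\infty}_{f,a}({\bf 1}_X)$.

\begin{corollary}\label{brasselet}
For every $a$, we have
$${\rm B}^{X,\infty}_{f,a}(\alpha)=-\sum_i\eta(V_i,\alpha)\sum_k(-1)^{d_i-k}p^k_{i,a}.$$
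\end{corollary}

\begin{proof}
By linearity we may take $\alpha=\Eu_{\overline{V_i}}$. Let $\psi\alpha$ be the function on $X_a$ given by the Euler characteristics, weighted by $\alpha$, of the local Milnor fibres of $f$. For $c$ near $a$, the part of $X_c$ in a large ball has weighted Euler characteristic $\chi(X_a,\psi\alpha)$. Hence ${\rm B}^{X,\infty}_{f,a}(\alpha)=\chi(X_c,\alpha)-\chi(X_a,\psi\alpha)$.

Write $(-1)^{d_i}(\alpha_{|X_a}-\psi\alpha)=\sum_jm_j(-1)^{\dim S_j}\Eu_{\overline{S_j}}$, with $S_j\subset X_a$ smooth and irreducible. By \cite[Theorem 1.3]{MRW}, we have $n^0_{i,a}=\sum_jm_j\beta^0(S_j)$; this is obvious if $f$ is constant on $V_i$. Applying this to generic linear sections and using \eqref{eq:STV}, we get
$$\chi(X_a,\alpha)-\chi(X_a,\psi\alpha)=\sum_k(-1)^{d_i-k}n^k_{i,a}.$$
On the other hand, Corollary \ref{euler} for $b=a$ and $b=c$ gives
$$\chi(X_a,\alpha)-\chi(X_c,\alpha)=\sum_k(-1)^{d_i-k}(n^k_{i,a}+p^k_{i,a}).$$
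Subtracting gives the result.
\end{proof}

Suppose that $f$ has finitely many stratified critical points. For $k\ge1$ it then has none on $X_a\cap L^k$, so $n^k_{i,a}=0$. Moreover $\sum_an^0_{i,a}$ is the number $n_i$ of \eqref{eq:DG}. In this case Corollaries \ref{euler} and \ref{brasselet} reduce to Theorem 5.2, Proposition 5.7 and Corollary 5.14 of \cite{DG}.

\begin{example}
Let $X=\C^2$ and $f=x+x^{m+1}y$ with $m\ge1$. There is no critical point. The polar curve is given by $1+(m+1)x^my=\lambda x^{m+1}$ with $\lambda$ generic, and it has a single end over a finite value. This end lies over $0$, and has $p_P=1$ and $q_P=m$. Hence $M_b=t^2$ for $b\neq0$ and $M_0=t+t^2$. Both decompositions are minimal, since $X_b\cong\C^*$ and $X_0\cong\C\sqcup\C^*$. With $e=m+2$, Proposition \ref{polarineq} is the equality $1+(m+2)m=(m+1)^2$.

The decomposition is not minimal for every $f$. For $f=x^2y$ and $b\neq0$ one finds $M_b=t+2t^2$, although one $2$-cell would suffice.
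\end{example}

\section{The number of handles and the degree}

We finish with a bound which depends on $f$ only through its degree. Recall that $\deg f\le e$ and $e\ge2$.

\begin{theorem}\label{degree}
Let $c_{i,j}$ be the number of handles of type $(V_i,j)$ in the decomposition of $X_b\subset X$ given by Theorem \ref{main}. For every $f$, $b$ and $i$,
$$\sum_jc_{i,j}\ \le\ \sum_j(e-1)^{d_i-j}c_{i,j}\ \le\ G_{V_i}(e-1).$$
For a generic polynomial of degree $e$, both inequalities are equalities.
\end{theorem}

\begin{proof}
The first inequality holds because $c_{i,j}=0$ for $j>d_i$. The middle term equals
$$\sum_k(e-1)^k\Big(\sum_{a\neq b}(n^k_{i,a}+p^k_{i,a})+e\,r^k_{i,b}\Big).$$
As $r^k_{i,b}\le q^k_{i,b}$, the second inequality follows from Proposition \ref{polarineq}.

Let $\alpha$ be a constructible function on $\PP^N$, let $c_*$ be the Chern--Schwartz--MacPherson transformation and let $h$ be the hyperplane class. A generic hypersurface $E$ of degree $m$ satisfies
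$$c_*(\alpha{\bf 1}_E)=\frac{mh}{1+mh}\cap c_*(\alpha);$$
compare \cite{Al}. Indeed, by resolution of singularities it is enough to treat the direct image of the constant function on a smooth projective variety, and there the formula follows from Bertini's theorem and adjunction. We apply this to $\alpha=\Eu_{\overline{V_i}}$, extended by zero, with $m=e$ and with $m=1$. The identity
$$\frac1{1+eh}=\sum_{k\ge0}(1-e)^k\frac{h^k}{(1+h)^{k+1}}$$
and \eqref{eq:STV} give, for generic $f$,
$$\chi(X\setminus X_b,\alpha)=\sum_k(1-e)^k\chi(L^k\setminus L^{k+1},\alpha)=(-1)^{d_i}G_{V_i}(e-1).$$
By Corollary \ref{euler}, the left-hand side is $M_{i,b}(-1)$. Hence $\sum_jc_{i,j}\ge G_{V_i}(e-1)$.
\end{proof}

If $X$ is a local complete intersection of pure dimension $d$, each link $\mathcal L_i$ is a bouquet of spheres of dimension $d-d_i-1$ \cite{Le79}. Let $m_i$ be their number, with $m_i=1$ for the open strata. A handle of type $(V_i,j)$ then amounts to $m_i$ cells of dimension $j+d-d_i$.

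\begin{corollary}
Let $X$ be a local complete intersection of pure dimension $d$. Up to homotopy, $X$ is obtained from any fibre of any polynomial of degree at most $e$ by attaching cells, $c_j$ of them of dimension $j\le d$, with
$$\sum_j(e-1)^{d-j}c_j\le\sum_im_i\,G_{V_i}(e-1).$$
For a generic polynomial of degree $e$, every cell decomposition of the pair $(X,X_b)$ has at least $\sum_im_iG_{V_i}(e-1)$ cells.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{degree}. For generic $f$, its proof and Corollary \ref{euler} give $\chi(X)-\chi(X_b)=(-1)^d\sum_im_iG_{V_i}(e-1)$.
\end{proof}

For $X=\C^N$ we have $G_X(y)=y^N$. So $\C^N$ is obtained from any hypersurface of degree at most $e$, however singular, by attaching cells with
$$\sum_{j}\frac{c_j}{(e-1)^j}\le1 .$$
None of the weights can be improved: the hypersurface $x_1^e+\dots+x_j^e=1$ is homotopy equivalent to a bouquet of $(e-1)^j$ spheres of dimension $j-1$.

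\end{document}
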